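\documentclass[a4paper,envcountsame]{llncs}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{tabularx}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\inn}{\mathrm{int}}
\newcommand{\torso}{\mathrm{torso}}
\newcommand{\Rel}{\mathrm{Rel}}

\newcommand{\prob}[3]{
\begin{center}\fbox{\parbox{0.9\linewidth}{
#1\\
\begin{tabularx}{\linewidth}{rX}
\textbf{Input:} & #2\\
\textbf{Task:} & #3
\end{tabularx}
}}
\end{center}
}
\begin{document}

\title{An FPT algorithm for Multicut with hereditary constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
For a hereditary graph class $\cG$, the \textsc{$\cG$-Multicut} problem asks whether a list of terminal pairs in a graph can be separated by deleting at most $k$ vertices that induce a member of $\cG$. Marx et al.~\cite{MOR13} proved that it is fixed-parameter tractable when both $k$ and the number of pairs are parameters. With $k$ as the only parameter, Lokshtanov et al.~\cite{LPSSZ20} solved the case of edgeless graphs and asked about the other hereditary classes, forests in particular. We show that the problem is fixed-parameter tractable for every decidable hereditary class. Our algorithm is deterministic and takes time $2^{O(k^2)} n^{O(1)}$, apart from testing graphs with at most $k$ vertices for membership in $\cG$. We obtain the same bound for finding a multicut that induces a connected graph.
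\end{abstract}

\section{Introduction}\label{sec:introduction}

In the \textsc{Multicut} problem, we are given a graph $G$, a set $T$ of vertex pairs called \emph{requests}, and an integer $k$. The goal is to delete at most $k$ vertices so that no request remains connected. The problem is \emph{fixed-parameter tractable} (FPT), that is, solvable in time $f(k)n^{O(1)}$, no matter how many requests there are. This was proved by Marx and Razgon~\cite{MR14} and by Bousquet et al.~\cite{BDT18}. The result has since been extended to weights~\cite{KMPSW24}, and the dependence on $k$ has been lowered to $k^{O(k)}$~\cite{CLLPTX26}.

A separate line of work imposes conditions on the graph induced by the deleted vertices. For a graph class $\cG$, the problem \textsc{$\cG$-Multicut} asks for a multicut $S$ with $|S|\le k$ and $G[S]\in\cG$. The usual step of pushing a separator to an extremal position is not available here, because it changes $G[S]$. Marx, O'Sullivan and Razgon~\cite{MOR13} developed treewidth reduction to handle such conditions. They showed that \textsc{$\cG$-Multicut} is FPT parameterized by $k+|T|$ whenever $\cG$ is decidable and \emph{hereditary} (closed under induced subgraphs), and that finding a connected separator for a single request is FPT.

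Lokshtanov, Panolan, Saurabh, Sharma and Zehavi~\cite{LPSSZ20} removed $|T|$ from the parameter for \textsc{Stable Multicut}, where $\cG$ is the class of edgeless graphs. They reduce to graphs of bounded degeneracy, and then cover all independent sets of size at most $k$ by a small family of independent sets. They asked whether \textsc{$\cG$-Multicut} is FPT for the other hereditary classes, and singled out the class of forests. The covering step has no analogue for forests: in a disjoint union of $k/3$ copies of $K_{2,r}$, it takes $r^{k/3}$ induced forests to cover those with $k$ vertices. We answer the question for all hereditary classes at once.

\begin{theorem}\label{thm:main}
For every hereditary class $\cG$, \textsc{$\cG$-Multicut} has a deterministic algorithm that takes time $2^{O(k^2)}n^{O(1)}$ and makes $2^{O(k^2)}$ tests of membership in $\cG$, each on a graph with at most $k$ vertices. In particular, the problem is \textup{FPT} parameterized by $k$ if $\cG$ is decidable. Given vertex weights in $\mathbb{N}\cup\{\infty\}$, the algorithm returns a solution of minimum weight.
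\end{theorem}

Infinite weights can be used to forbid the deletion of terminals. For \textsc{Stable Multicut}, the bound matches the one obtained by using~\cite{CLLPTX26} as the subroutine in~\cite{LPSSZ20}. Our method also extends the result of~\cite{MOR13} on connected separators from one request to arbitrarily many.

\begin{theorem}\label{thm:connected}
A multicut $S$ such that $|S|\le k$ and $G[S]$ is connected can be found, if one exists, in deterministic time $2^{O(k^2)}n^{O(1)}$.
\end{theorem}

We first reduce the treewidth of $G$ to $2^{O(k)}$ while keeping all minimal multicuts of size at most $k$, by adapting the irrelevant vertex argument of~\cite{LPSSZ20}. (For the unconstrained edge version, a reduction to bounded treewidth is due to Daligault et al.~\cite{DPPT}.) This is not enough to apply Courcelle's theorem, since the requests may join arbitrary parts of the tree decomposition. The central step is to show that, however the decomposition is cut into $N$ pieces with small boundaries, only a linear number of the $\binom{N}{2}$ pairs of pieces need to keep their requests. We can therefore merge the pieces two at a time so that each piece always has requests to boundedly many others, and run a dynamic program along these merges. Merge sequences of this kind were introduced for permutations by Guillemot and Marx~\cite{GM14} and underlie twin-width~\cite{BKTW22,BGKTW21}. Hatzel et al.~\cite{HJLMPSS23} applied twin-width to directed multicut with three requests.

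Section~\ref{sec:preliminaries} collects notation and the facts about important separators that we need. Section~\ref{sec:treewidth} reduces \textsc{$\cG$-Multicut} to a problem on tree decompositions, called \textsc{Pattern Multicut}. We construct the merge sequence in Section~\ref{sec:requests}, and use it in Section~\ref{sec:pattern} to solve \textsc{Pattern Multicut} and to finish the proof of Theorem~\ref{thm:main}. Theorem~\ref{thm:connected} is proved in Section~\ref{sec:connected}, and Section~\ref{sec:conclusion} lists some open questions.

\section{Preliminaries}\label{sec:preliminaries}

Graphs are undirected unless stated otherwise. We write $n=|V(G)|$ and assume $k\ge1$. Polynomial factors in the bit length of the weights are included in $n^{O(1)}$. For $X\subseteq V(G)$, the subgraphs induced by $X$ and by its complement are $G[X]$ and $G\setminus X$, and the open and closed neighborhoods of $X$ are $N(X)$ and $N[X]$. We identify a component with its vertex set. In a graph or digraph, $R(u,S)$ is the set of vertices reachable from $u$ after deleting $S$; it is empty if $u\in S$. We use the standard notion of tree decomposition, and all decompositions have polynomially many nodes.

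A request is a pair $\{s,t\}$ of distinct vertices, its \emph{ends}. A set $S\subseteq V(G)$ is a \emph{multicut} of $T$ if no component of $G\setminus S$ contains both ends of a request of $T$. Note that $S$ may contain ends of requests. A multicut is \emph{minimal} if no proper subset of it is a multicut. Once one multicut is known, the others can be recognized by looking at a few components.

\begin{lemma}\label{lem:roots}
Let $W$ be a multicut of $T$. A set $S$ is a multicut of $T$ if and only if no set $R(w,S)$ with $w\in W$ contains both ends of a request.
\end{lemma}
\begin{proof}
A component of $G\setminus S$ that contains both ends of a request contains a path between them, and this path meets $W$. \qed
\end{proof}

Let $u$ be a vertex of a graph or digraph, and let $B$ be a vertex set with $u\notin B$. A \emph{$(u,B)$-separator} is a vertex set $S$ with $R(u,S)\cap B=\emptyset$; we allow $S$ to meet $B\cup\{u\}$. It is \emph{important}~\cite{M06} if it is inclusion-wise minimal and no $(u,B)$-separator $S'$ satisfies $|S'|\le|S|$ and $R(u,S)\subsetneq R(u,S')$. It follows from the definition that every $(u,B)$-separator $S$ is \emph{dominated} by an important one $S'$, meaning that $|S'|\le|S|$ and $R(u,S)\subseteq R(u,S')$.

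We use two known bounds, both valid in digraphs. The first is often stated for separators that avoid the terminals; adding a new source and a new sink gives the form below.

\begin{lemma}[\cite{M06,CLL09,CHM13}]\label{lem:impsep}
The important $(u,B)$-separators of size at most $p$ number at most $4^p$, and can be listed in time $4^pn^{O(1)}$.
\end{lemma}

\begin{lemma}[Anand et al.~\cite{ALLS25}]\label{lem:allsubsets}
Let $u\notin X$. At most $4^p(|X|+1)^{2p}$ sets of size at most $p$ are important $(u,B)$-separators for some nonempty $B\subseteq X$. They can be listed in time $4^p(|X|+1)^{2p}n^{O(1)}$.
\end{lemma}

Consider now a family $(A_i)_{i\in I}$ of polynomially many subsets of $V(G)$. For $C\subseteq V(G)$, let $I(C)=\{i\in I: A_i\cap C\ne\emptyset\}$. We call $C$ \emph{$p$-light} if $G[C]$ is connected and $|N(C)|+|I(C)|\le p$. Let $\Rel_p(u)$ be the union of the sets $I(C)$ over all $p$-light sets $C$ containing $u$. The proof of the next lemma is the argument by which Guillemot and Marx~\cite{GM13} bound the number of relevant edges at a vertex.

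\begin{lemma}\label{lem:light}
The set $\Rel_p(u)$ has at most $p4^p$ elements and can be computed in time $4^pn^{O(1)}$.
\end{lemma}
\begin{proof}
Replace each edge of $G$ by two opposite arcs. For each $i\in I$, add a vertex $a_i$ with an arc from every vertex of $A_i$, and let $B=\{a_i:i\in I\}$. By Lemma~\ref{lem:impsep}, it suffices to show that $i\in\Rel_p(u)$ if and only if $a_i$ belongs to an important $(u,B)$-separator of size at most $p$.

Let $C$ be $p$-light with $u\in C$ and $i\in I(C)$. Then $S=N(C)\cup\{a_j:j\in I(C)\}$ is a $(u,B)$-separator with $|S|\le p$ and $R(u,S)=C$. An important separator dominating $S$ leaves an in-neighbor of $a_i$ reachable, so it contains $a_i$.

Conversely, let $S$ be important with $|S|\le p$ and $a_i\in S$, and put $C=R(u,S)$. By minimality, $a_i$ has an in-neighbor in $C$. Hence $C$ is a connected subset of $V(G)$ with $u\in C$ and $i\in I(C)$. It is $p$-light because $S$ contains $N(C)$ and every $a_j$ with $j\in I(C)$. \qed
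\end{proof}

Throughout the paper, we put $\gamma=(k+1)4^{k+1}$. The following consequence of Lemma~\ref{lem:light} serves both for discarding vertices and for discarding requests. Its case $d=0$ is known in several forms, for example as the anti-isolation lemma~\cite{PW18} and in fault-tolerant reachability~\cite{BCR18}.

\begin{lemma}\label{lem:select}
Given $u$, $(A_i)_{i\in I}$ and an integer $d\ge0$, we can compute in time $(d+1)2^{O(k)}n^{O(1)}$ a set $J\subseteq I$ with $|J|\le(d+1)\gamma$ and the following property. For every $S\subseteq V(G)$ with $|S|\le k$, if $R(u,S)$ meets $A_i$ for some $i\in I\setminus J$, then it meets $A_j$ for more than $d$ indices $j\in J$.
\end{lemma}
\begin{proof}
Suppose first that $d=0$. Start with $J=I$. As long as some $i\in J$ lies outside $\Rel_{k+1}(u)$, computed for the current family $(A_j)_{j\in J}$, remove this one index. At the end $|J|\le\gamma$ by Lemma~\ref{lem:light}. If $i$ is the only index in $J$ such that $R(u,S)$ meets $A_i$, then $R(u,S)$ is $(k+1)$-light, so $i$ is not removed. Thus a set $R(u,S)$ that meets a member of the initial family meets a member of the final one.

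For general $d$, run this procedure $d+1$ times, each time on the indices not selected before, and let $J$ be the union of the outputs. An index $i\notin J$ takes part in every run. If $R(u,S)$ meets $A_i$, then every run selects a new index $j$ such that $R(u,S)$ meets $A_j$. \qed
\end{proof}

\section{Reduction to bounded treewidth}\label{sec:treewidth}

For $Z\subseteq V(G)$, the graph $\torso(G,Z)$ has vertex set $Z$, and two vertices are adjacent in it if $G$ has a path between them with no internal vertex in $Z$. For $S\subseteq Z$, two vertices of $Z\setminus S$ are connected in $\torso(G,Z)\setminus S$ exactly when they are connected in $G\setminus S$. We call $Z$ \emph{safe} if it contains every minimal multicut of size at most $k$. Our aim is a safe set whose torso has small treewidth.

A \emph{separation} of a graph is a pair $(A,B)$ of sets that cover its vertices, with no edge between $A\setminus B$ and $B\setminus A$. A vertex set $Y$ is \emph{unbreakable} if every separation with $|A\cap B|\le k$ has $|A\cap Y|\le k$ or $|B\cap Y|\le k$.

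\begin{lemma}[Cygan et al.~\cite{CKLPPSW21}]\label{lem:lean}
Given a graph and an integer $k$, a tree decomposition in which every bag is unbreakable can be computed in deterministic time $2^{O(k\log k)}n^{O(1)}$.
\end{lemma}

Lokshtanov et al.~\cite{LPSSZ20} find an irrelevant vertex in any large set whose vertices are pairwise $(k+2)$-connected. We need the same conclusion for a set that is only unbreakable in a torso. Define
\[
\alpha=2k\cdot4^{2k}+1,\qquad \delta=k(\alpha+1),\qquad \theta=(k+1)\bigl(\alpha+(\delta+1)\gamma\bigr),
\]
so that $3k\le\theta=2^{O(k)}$.

\begin{lemma}\label{lem:irrelevant}
Suppose that we are given a multicut $W$ with $|W|\le k+1$, a safe set $Z$, and a set $Y\subseteq Z$ with $|Y|>\theta$ that is unbreakable in $\torso(G,Z)$. In time $2^{O(k)}n^{O(1)}$, we can find $y\in Y$ such that $Z\setminus\{y\}$ is safe.
\end{lemma}
\begin{proof}
For each $u\in V(G)$, let $F_u$ be the set $\Rel_{2k}(u)$ for the family $(N[y])_{y\in Y}$, together with $u$ itself if $u\in Y$. All neighborhoods are taken in $G$. For this family, a connected set $C$ is $2k$-light when $|N(C)|+|Y\cap N[C]|\le2k$. Lemma~\ref{lem:light} computes $F_u\subseteq Y$ and gives $|F_u|\le\alpha$. For $y\in Y$, let
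\[
A_y=\{t:\text{ there is a request $\{s,t\}$ with $y\in F_s$}\}.
\]
Choose $Y_0\subseteq Y$ with $|Y_0|=k+1$. For each $u\in Y_0$, apply Lemma~\ref{lem:select} to $u$ and $(A_y)_{y\in Y}$ with $d=\delta$, obtaining $J_u\subseteq Y$. The set
\[
M=\bigcup_{w\in W}F_w\ \cup\bigcup_{u\in Y_0}J_u
\]
has at most $\theta$ elements, and we return any vertex of $Y\setminus M$.

Let $S$ be a minimal multicut of size at most $k$. We have to prove that $S\cap Y\subseteq M$. Since $Z$ is safe, $S\subseteq Z$.

\begin{quote}
{\em Claim.} There is a component $L$ of $G\setminus S$ such that
\begin{enumerate}
\item[(i)] $|Y\setminus L|\le k$;
\item[(ii)] $Y\cap N[R(u,S)]\subseteq F_u$ for every $u\notin L$;
\item[(iii)] $\bigl|\bigcup_{u\notin L}F_u\bigr|\le\delta$.
\end{enumerate}
\end{quote}

For (i), let $C_1,\ldots,C_r$ be the components of $\torso(G,Z)\setminus S$. It suffices to find $j$ with $|Y\setminus C_j|\le k$. If there is none, then the separations $(C_j\cup S,Z\setminus C_j)$ show that $|Y\cap C_j|\le k$ for all $j$. Take the least $j$ such that $A=S\cup C_1\cup\cdots\cup C_j$ has more than $k$ vertices of $Y$. Then $|A\cap Y|\le2k$. As $|Y|>3k$, both sides of the separation $(A,S\cup(Z\setminus A))$ have more than $k$ vertices of $Y$, a contradiction.

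In (ii), there is nothing to prove if $u\in S$. Otherwise $C=R(u,S)$ satisfies $N(C)\subseteq S$ and $N[C]\cap L=\emptyset$, so $C$ is $2k$-light by (i).

For (iii), let $u\notin L$ and $y\in F_u\cap L$. Since $y\ne u$, there is a $2k$-light set $C$ with $u\in C$ and $y\in N[C]$. The connected set $C\cup\{y\}$ has vertices inside and outside $L$, so it contains some $v\in S$. Then $v\in C$, which gives $y\in F_v$. Hence the union in (iii) is contained in $(Y\setminus L)\cup\bigcup_{v\in S}F_v$, a set of size at most $k+k\alpha=\delta$. This proves the claim.

Now let $y\in S\cap Y$. By minimality, there are a request $\{s,t\}$ and an $s$--$t$ path $\Pi$ that meets $S$ exactly in $y$. Each vertex $u$ of $\Pi$ satisfies $u=y$ or $y\in N(R(u,S))$. By (ii), we have $y\in F_u$ for every vertex $u$ of $\Pi$ outside $L$. The path $\Pi$ contains some $w\in W$. If $\Pi$ avoids $L$, then $y\in F_w\subseteq M$.

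Otherwise one end of $\Pi$, say $t$, lies in $L$. As $S$ is a multicut, $s\notin L$. Thus $y\in F_s$, and $L$ meets $A_y$ in $t$. More generally, if $L$ meets $A_{y'}$, then $y'\in F_{s'}$ for a request $\{s',t'\}$ with $t'\in L$, and hence with $s'\notin L$. By (iii), this happens for at most $\delta$ vertices $y'$. By (i), $L=R(u,S)$ for some $u\in Y_0$. Lemma~\ref{lem:select} now forces $y\in J_u\subseteq M$. \qed
\end{proof}

\begin{lemma}\label{lem:safe}
Given a multicut $W$ with $|W|\le k+1$, we can compute in time $2^{O(k\log k)}n^{O(1)}$ a safe set $Z$ and a tree decomposition of $\torso(G,Z)$ with bags of size at most $\theta$.
\end{lemma}
\begin{proof}
Start with $Z=V(G)$ and apply Lemma~\ref{lem:lean} to $\torso(G,Z)$. If some bag has more than $\theta$ vertices, remove a vertex from $Z$ by Lemma~\ref{lem:irrelevant} and repeat. This happens at most $n$ times. \qed
\end{proof}

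This leaves us with the following problem, in which the graph induced by the solution is prescribed.

\prob{\textsc{Pattern Multicut}}{A graph $G$ with weights $\wt:V(G)\to\mathbb{N}\cup\{\infty\}$, a tree decomposition of $G$ with bags of size at most $\omega$, requests $T$, an integer $k$, a multicut $W$ with $|W|\le k+1$, and a graph $H$ with $1\le|V(H)|\le k$}{Find a multicut $S$ of minimum weight such that $G[S]$ is isomorphic to $H$, or report that there is none of finite weight.}

\begin{lemma}\label{lem:reduction}
If \textsc{Pattern Multicut} can be solved in time $f(k,\omega)n^{O(1)}$, then for hereditary $\cG$, weighted \textsc{$\cG$-Multicut} can be solved in time $2^{O(k^2)}f(k,\theta+1)n^{O(1)}$, with $2^{O(k^2)}$ membership tests on graphs with at most $k$ vertices.
\end{lemma}
\begin{proof}
Assume first that a multicut $W$ with $|W|\le k+1$ is known. We may assume that the empty set is not a multicut. Compute $Z$ by Lemma~\ref{lem:safe}. Every solution contains a minimal multicut, which is again a solution because $\cG$ is hereditary, and whose weight is no larger. So it suffices to search for solutions inside $Z$. If a component of $G\setminus Z$ contains both ends of a request, there is no such solution.

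Otherwise, let $G_Z$ be obtained by contracting each component $C$ of $G\setminus Z$ to a vertex $v_C$ of weight $\infty$. Let $T_Z$ and $W_Z$ be the images of $T$ and $W$. We have $G_Z[Z]=G[Z]$, and a subset of $Z$ is a multicut of $T$ in $G$ if and only if it is a multicut of $T_Z$ in $G_Z$. A path in $G_Z\setminus W_Z$ between the images of $s$ and $t$ yields an $s$--$t$ path in $G\setminus W$, so $W_Z$ is a multicut of $T_Z$. Each set $N(C)$ is a clique of the torso and thus lies in a bag. Attaching the leaf bags $N(C)\cup\{v_C\}$ gives a tree decomposition of $G_Z$ with bags of size at most $\theta+1$. We solve \textsc{Pattern Multicut} on $G_Z$ for each of the $2^{O(k^2)}$ graphs $H\in\cG$ with $1\le|V(H)|\le k$, and keep the lightest answer.

To obtain $W$, we use iterative compression~\cite{RSV04}, inserting the requests one at a time. A multicut of size at most $k$ for the earlier requests, together with one end of the new request, is a multicut of size at most $k+1$. The procedure above, with zero weights and the class of all graphs, either replaces it by a multicut of size at most $k$ or shows that there is none. In the latter case we reject. \qed
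\end{proof}

\section{Sparsifying the requests}\label{sec:requests}

In this section and the next, we fix an instance of \textsc{Pattern Multicut}. Two sets of requests are \emph{equivalent} if they have the same multicuts of size at most $k$. We will only delete requests, so $W$ remains a multicut.

We begin by normalizing the tree decomposition. Add $W$ to every bag, and increase $\omega$ by $k+1$ accordingly. By duplicating nodes, make sure that the tree has at least one edge and maximum degree at most three. Then subdivide every edge twice, giving each new node the bag of the original node next to it. Every node now has a neighbor with the same bag. Root the tree anywhere. The \emph{home} of a vertex $v$ is the node closest to the root whose bag contains $v$.

A \emph{piece} is a set $P$ of nodes that induces a subtree and is left by at most three edges of the tree. We associate four vertex sets with it:
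\begin{itemize}
\item $\beta(P)$ is the union of the bags of $P$;
\item $V(P)$ is the set of vertices whose home is in $P$;
\item $\partial P$ consists of $W$ and the vertices of $\beta(P)$ that also occur in a bag outside $P$;
\item $\inn(P)=\beta(P)\setminus\partial P$.
\end{itemize}
We have $|\partial P|\le3\omega$ and $\inn(P)\subseteq V(P)\subseteq\beta(P)$. A vertex of $\inn(P)$ has all its neighbors in $\beta(P)$, and it does not belong to $\beta(Q)$ for any piece $Q$ disjoint from $P$. If $Q\subseteq P$, then $\inn(Q)\subseteq\inn(P)$. A single node is a piece with empty interior.

We say that $a\in\partial P$ \emph{feeds} $v$ in $P$ if $v=a$, or if there is an $a$--$v$ path whose vertices other than $a$ lie in $\inn(P)$. A set $S$ \emph{touches} $P$ if $S\cap V(P)\ne\emptyset$.

\begin{lemma}\label{lem:feed}
Let $P$ be a piece, let $w\in W$ and $S\subseteq V(G)$, and put $R=R(w,S)$.
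\begin{enumerate}
\item[(i)] Every vertex of $R\cap\beta(P)$ is fed in $P$ by a vertex of $R\cap\partial P$.
\item[(ii)] If $S$ does not touch $P$, then every vertex fed in $P$ by a vertex of $R\cap\partial P$ belongs to $R$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), follow a path in $G[R]$ from the given vertex to $w$, and stop at its first vertex outside $\inn(P)$. This vertex exists since $w\notin\inn(P)$, and it lies in $\partial P$. For (ii), note that $S\cap\inn(P)=\emptyset$, so the feeding path avoids $S$. \qed
\end{proof}

Let $\cP$ be a partition of the nodes into pieces. The sets $V(P)$ with $P\in\cP$ partition $V(G)$, so a set of size at most $k$ touches at most $k$ pieces. The \emph{request graph} $\Gamma(\cP,T)$ is the simple graph on $\cP$ in which distinct pieces $P,Q$ are adjacent if some request has one end in $V(P)$ and the other in $V(Q)$. We show that this graph can always be made sparse. Put $\rho=6\omega(k+1)^2\gamma$.

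\begin{lemma}\label{lem:sparse}
Given $\cP$, we can compute in time $2^{O(k)}n^{O(1)}$ a set $T'\subseteq T$, equivalent to $T$, such that $\Gamma(\cP,T')$ has at most $\rho|\cP|$ edges.
\end{lemma}
\begin{proof}
A \emph{port} is a pair $(P,a)$ with $P\in\cP$ and $a\in\partial P$. Two ports $(P,a)$ and $(Q,b)$ with $P\ne Q$ are \emph{linked} if there is a request $\{s,t\}\in T$ with $s\in V(P)$ and $t\in V(Q)$ such that $a$ feeds $s$ in $P$ and $b$ feeds $t$ in $Q$. For a port $p=(P,a)$ and a piece $Q\ne P$, let
\[
A^p_Q=\{b\in\partial Q: (Q,b)\text{ is linked to }p\}.
\]
We mark unordered pairs of pieces in two rounds. Each round goes through all $w\in W$ and all ports $p=(P,a)$, and applies Lemma~\ref{lem:select} with $u=w$ and $d=k$.
\begin{enumerate}
\item In the first round, the family consists of the sets $A^p_Q$ for all $Q\ne P$. Let $J_1(w,p)$ be the output. We mark $\{P,Q\}$ for every $Q\in J_1(w,p)$.
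\item In the second round, the family consists of the sets $A^p_Q$ for those $Q\ne P$ such that $\{P,Q\}$ was not marked in the first round. Let $J_2(w,p)$ be the output. We mark $\{P,Q\}$ for every $Q\in J_2(w,p)$.
\end{enumerate}
We obtain $T'$ by deleting, for every unmarked pair $\{P,Q\}$ of distinct pieces, all requests between $V(P)$ and $V(Q)$. There are at most $3\omega|\cP|$ ports, so the number of marked pairs is at most $2\cdot(k+1)\cdot3\omega|\cP|\cdot(k+1)\gamma=\rho|\cP|$.

Suppose that a set $S$ with $|S|\le k$ is a multicut of $T'$ but not of $T$. By Lemma~\ref{lem:roots}, some set $R=R(w,S)$ with $w\in W$ contains both ends of a deleted request. Lemma~\ref{lem:feed}(i) gives linked ports $p=(P,a)$ and $(Q,b)$ such that $a,b\in R$ and $\{P,Q\}$ is unmarked. We replace first $Q$ and then $P$ by an untouched piece.

The piece $Q$ was an index in the second round for $(w,p)$, it was not selected, and $R$ meets $A^p_Q$. Hence $R$ meets $A^p_{Q'}$ for more than $k$ pieces $Q'\in J_2(w,p)$. Choose such a piece $Q'$ that $S$ does not touch. Pick $b'\in R\cap A^p_{Q'}$, and let $q=(Q',b')$.

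Since $p$ and $q$ are linked, $a\in R\cap A^q_P$. Since $Q'\in J_2(w,p)$, the pair $\{P,Q'\}$ was not marked in the first round, and therefore $P\notin J_1(w,q)$. Hence $R$ meets $A^q_{P'}$ for more than $k$ pieces $P'\in J_1(w,q)$. Choose such a piece $P'$ that $S$ does not touch, and pick $a'\in R\cap A^q_{P'}$.

Consider a request that links $(P',a')$ and $(Q',b')$. It belongs to $T'$, because $\{P',Q'\}$ is marked. By Lemma~\ref{lem:feed}(ii), both its ends lie in $R$. This contradicts the choice of $S$. \qed
\end{proof}

As in~\cite{GM14}, a linear bound on the number of edges lets us merge greedily while keeping all degrees small. Put $\Delta=16\rho=2^{O(k)}\omega$.

\begin{lemma}\label{lem:sequence}
In time $2^{O(k)}n^{O(1)}$, we can compute a set $T^*\subseteq T$ equivalent to $T$, and partitions $\cP_0,\ldots,\cP_\ell$ of the nodes into pieces, such that
\begin{enumerate}
\item[(i)] $\cP_0$ consists of the single nodes, and $\cP_\ell$ has one piece;
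\item[(ii)] for $i\ge1$, $\cP_i$ is obtained by merging two pieces of $\cP_{i-1}$;
\item[(iii)] every graph $\Gamma(\cP_i,T^*)$ has maximum degree at most $\Delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first bound the number of requests at each vertex, a step that also appears in~\cite{BDT18}. Process the vertices $s$ one after another. Apply Lemma~\ref{lem:select} with $u=s$ and $d=0$ to the singletons $\{t\}$ such that $\{s,t\}$ is a current request, and delete the requests at $s$ that are not selected. If $|S|\le k$ and $R(s,S)$ contains the other end of a deleted request, then it contains the other end of a selected one. So each step preserves equivalence. In the end every vertex is in at most $\gamma$ requests, and the request graph of $\cP_0$ has maximum degree at most $\omega\gamma\le\Delta$.

Suppose that the current partition has $N\ge2$ pieces and that its request graph has maximum degree at most $\Delta$. Apply Lemma~\ref{lem:sparse}, after which the degrees in the request graph sum to at most $2\rho N$. Contracting the pieces in the decomposition tree gives a tree of maximum degree at most three. More than $N/2$ of its nodes have degree at most two. For each corresponding piece $P$, choose a piece $P'$ next to it in this tree. The union $P\cup P'$ is left by at most $2+3-2=3$ edges, so it is a piece.

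Every piece occurs in at most four of the ordered pairs $(P,P')$. Hence, for one of these pairs, the degrees of $P$ and $P'$ in the request graph sum to at most $4\cdot2\rho N/(N/2)=\Delta$. We merge this pair. The new piece has degree at most $\Delta$, and no other degree increases.

Let $T^*$ be the set of requests that remain when one piece is left. Deleting requests cannot increase the degrees for earlier partitions, so (iii) holds. \qed
\end{proof}

\section{Solving \textsc{Pattern Multicut}}\label{sec:pattern}

We apply Lemma~\ref{lem:sequence}, replace $T$ by $T^*$, and write $\Gamma_i=\Gamma(\cP_i,T^*)$. The first task is to express solutions by conditions that can be checked inside a bag or on a request.

Order $V(G)$ by nondecreasing depth of the home, breaking ties arbitrarily, and let $N^-(v)$ be the set of neighbors of $v$ that precede it. All of $N^-(v)$ lies in the bag at the home of $v$. We run the algorithm once for each of the at most $k!$ orders of $V(H)$, and define $N^-(h)$ for $h\in V(H)$ in the same way.

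A \emph{labeling} gives each vertex in its domain either a \emph{pattern label}, which is a vertex of $H$, or a \emph{set label}, which is a subset of $W$. A labeling $\lambda$ is \emph{correct at $v$} if the following hold:
\begin{itemize}
\item if $v\in W$ and $v$ has a set label, then $v\in\lambda(v)$;
\item if $v$ and $u\in N^-(v)$ both have set labels, then $\lambda(u)=\lambda(v)$;
\item if $v$ has the pattern label $h$, then the set of pattern labels on $N^-(v)$ is $N^-(h)$.
\end{itemize}
It \emph{satisfies} a request unless the two ends have set labels that intersect. A labeling of $V(G)$ is \emph{good} if it is correct at every vertex, satisfies every request, and uses every pattern label exactly once.

A set $S$ with a bijection $\psi:S\to V(H)$ defines a \emph{canonical} labeling $\lambda_S$ of $V(G)$. It is given by $\lambda_S(v)=\psi(v)$ for $v\in S$, and $\lambda_S(v)=W\cap R(v,S)$ for $v\notin S$.

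\begin{lemma}\label{lem:good}
In a good labeling, the vertices with pattern labels form a multicut that induces a graph isomorphic to $H$. Conversely, if $S$ is a multicut and $\psi$ is an order-preserving isomorphism from $G[S]$ to $H$, then $\lambda_S$ is good.
\end{lemma}
\begin{proof}
Let $\lambda$ be good, and let $S$ be the set of vertices with pattern labels. By the third condition, the bijection $\lambda:S\to V(H)$ maps edges to edges, and every edge of $H$ is the image of an edge. By the first two conditions, $w\in\lambda(v)$ whenever $w\in W$ and $v\in R(w,S)$. As all requests are satisfied, $S$ is a multicut by Lemma~\ref{lem:roots}. For the converse, correctness at each vertex is immediate, and vertices in different components of $G\setminus S$ have disjoint set labels. \qed
\end{proof}

The dynamic program will guess the labels on sets $X$ whose size is exponential in $k$, so it cannot afford to try all labelings of $X$. The next two lemmas show that few of them come from canonical labelings. We say that $S'$ \emph{refines $S$ on $X$} if any two vertices of $X$, not necessarily distinct, that lie in a common component of $G\setminus S'$ also lie in a common component of $G\setminus S$. This relation is transitive. We combine Lemma~\ref{lem:allsubsets} with the pushing argument for multiway cuts from~\cite{M06}.

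\begin{lemma}\label{lem:refine}
Given $X\subseteq V(G)$, we can compute in time $(|X|+2)^{O(k)}n^{O(1)}$ a family $\cS$ of $(|X|+2)^{O(k)}$ sets of size at most $k$, such that every $S$ with $|S|\le k$ is refined on $X$ by a member of $\cS$.
\end{lemma}
\begin{proof}
Call a set $A$ with $1\le|A|\le k$ a \emph{candidate} if, for some $x\in X$, either $A=\{x\}$ or $A$ is an important $(x,B)$-separator for a nonempty $B\subseteq X\setminus\{x\}$. We define $\cS$ recursively. It consists of $\emptyset$ and of all sets $A\cup S''$, where $A$ is a candidate and $S''$ belongs to the family for $(G\setminus A,X\setminus A,k-|A|)$. By Lemma~\ref{lem:allsubsets}, there are $(|X|+2)^{O(j)}$ candidates of size $j$. There are $2^k$ sequences of positive integers with sum at most $k$, and the bounds on size and time follow.

We prove the refinement property by induction on $k$. We may assume that $\emptyset$ does not refine $S$ on $X$. It is enough to find a candidate $A$ and a set $S_1\supseteq A$ of size at most $k$ that refines $S$ on $X$. Indeed, the induction hypothesis for $S_1\setminus A$ in $G\setminus A$ then gives a set $S''$ such that $A\cup S''\in\cS$ refines $S_1$ on $X$.

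If $S$ contains a vertex $x\in X$, take $A=\{x\}$ and $S_1=S$. Otherwise there are $x,x'\in X$ that are connected in $G$ but not in $G\setminus S$. Let $C=R(x,S)$ and $B=X\setminus C$. Then $N(C)\subseteq S$ is an $(x,B)$-separator. Let $A$ be an important one that dominates it. The set $A$ is nonempty because $x'\in B$. Put $S_1=(S\setminus N(C))\cup A$, so that $|S_1|\le k$. Consider a path in $G\setminus S_1$ with both ends in $X$. If it avoids $N(C)$, then it avoids $S$. If not, it contains a vertex of $N(C)\setminus A\subseteq R(x,A)$. Its ends then lie in $R(x,A)\cap X\subseteq C$. In both cases they are connected in $G\setminus S$. \qed
\end{proof}

\begin{lemma}\label{lem:labelings}
Given $X\supseteq W$, we can compute in time $2^{O(k^2)}(|X|+2)^{O(k)}n^{O(1)}$ a family $\cL(X)$ of $2^{O(k^2)}(|X|+2)^{O(k)}$ labelings of $X$ that contains the restriction to $X$ of every canonical labeling.
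\end{lemma}
\begin{proof}
Let $\cS$ be given by Lemma~\ref{lem:refine}. We try every $S'\in\cS$, every $X'\subseteq X$ with $|X'|\le2k+1$, and every labeling of $S'\cup X'$. There are at most $k+2^{k+1}$ labels, so the number of choices is within the bound. For each choice, we label each remaining vertex $x\in X$ according to its component $C$ in $G\setminus S'$. If $C$ contains a vertex of $X'$, we copy the label of such a vertex. Failing that, if a vertex of $N(C)\subseteq S'$ has a set label, we copy such a label. Otherwise $x$ gets the label $\emptyset$. The resulting labeling of $X$ is put in $\cL(X)$.

Let $\lambda_S$ be canonical. Take $S'\in\cS$ that refines $S$ on $X$. Let $X'$ consist of $W$ and one vertex of $X$ from each component of $G\setminus S'$ that meets both $S$ and $X$. Label $S'\cup X'$ according to $\lambda_S$. For each component $C$ of $G\setminus S'$, the labeling $\lambda_S$ is constant on $C\cap X$, so the first rule gives the right label. If the first rule does not apply to $x$, then $C$ avoids $S\cup W$. In that case $C$ is connected in $G\setminus S$ to each of its neighbors outside $S$, which justifies the second rule. If it has no such neighbor, then it is a component of $G\setminus S$ disjoint from $W$, which justifies the third. \qed
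\end{proof}

To \emph{fill} a piece $P$ whose boundary $\partial P$ is labeled means to give each $v\in\inn(P)$ the union of the set labels of the vertices of $\partial P$ that feed $v$. Lemma~\ref{lem:feed} has the following consequence.

\begin{quote}
$(*)$\quad If $\lambda_S$ is canonical and $S$ does not touch $P$, then filling $P$ from the restriction of $\lambda_S$ to $\partial P$ gives the restriction of $\lambda_S$ to $\beta(P)$.
\end{quote}

We can now describe the dynamic program. Like those of~\cite{GM14,BGKTW21}, it has entries for the small connected sets of each graph $\Gamma_i$.

\begin{theorem}\label{thm:pattern}
\textsc{Pattern Multicut} can be solved in deterministic time $2^{O(k^2)}\omega^{O(k)}n^{O(1)}$.
\end{theorem}
\begin{proof}
For a set $\cK\subseteq\cP_i$, we write $V(\cK)$, $\beta(\cK)$, $\partial\cK$ and $\inn(\cK)$ for the unions of the corresponding sets over $P\in\cK$. Its closed neighborhood in $\Gamma_i$ is $N_i[\cK]$.

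\medskip\noindent\emph{States.} A \emph{state} at level $i$ is a triple $\sigma=(\cK,\mu,\lambda)$, where
\begin{itemize}
\item $\cK\subseteq\cP_i$ is nonempty and connected in $\Gamma_i$;
\item $\mu$ assigns pairwise disjoint nonempty subsets of $V(H)$ to the pieces of $\cK$;
\item $\lambda\in\cL(\partial N_i[\cK])$.
\end{itemize}
In particular, $|\cK|\le k$. Let $\bar\lambda$ be obtained from $\lambda$ by filling every piece of $N_i[\cK]\setminus\cK$. Its domain is $\beta(N_i[\cK])\setminus\inn(\cK)$. A \emph{completion} of $\sigma$ is a labeling of $\beta(N_i[\cK])$ that extends $\bar\lambda$ and
\begin{enumerate}
\item[(a)] is correct at every vertex of $V(\cK)$;
\item[(b)] satisfies every request with an end in $V(\cK)$;
\item[(c)] for each $P\in\cK$, uses on $V(P)$ exactly the pattern labels in $\mu(P)$, once each.
\end{enumerate}
These conditions involve only vertices of $\beta(N_i[\cK])$. The \emph{weight} of a completion is the total weight of the vertices of $V(\cK)$ with pattern labels.

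We process the levels in increasing order, and store for each state either one completion or nothing. At level $0$ all interiors are empty, so we just test whether $\lambda$ itself is a completion.

\medskip\noindent\emph{Transitions.} Let $\sigma=(\cK,\mu,\lambda)$ be a state at level $i\ge1$. Let $\cM$ and $\cM^+$ be the sets of pieces of $\cP_{i-1}$ that are contained in a piece of $\cK$ and of $N_i[\cK]$, respectively. Then
\[
V(\cM)=V(\cK),\qquad \beta(\cM^+)=\beta(N_i[\cK]),\qquad N_{i-1}[\cM]\subseteq\cM^+.
\]
We try all pairs $(\mu',\lambda')$ of the following kind. The function $\mu'$ assigns possibly empty sets to the pieces of $\cM$, in such a way that each $\mu(P)$ is the disjoint union of the sets $\mu'(Q)$ with $Q\subseteq P$. The labeling $\lambda'$ belongs to $\cL(\partial\cM^+)$.

Given such a pair, let $\cK'=\{Q\in\cM:\mu'(Q)\ne\emptyset\}$, and let $\cK_1,\ldots,\cK_r$ be the components of $\Gamma_{i-1}[\cK']$. Observe that
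\begin{equation}\label{eq:neighbors}
N_{i-1}[\cK_j]\setminus\cK_j\subseteq\cM^+\setminus\cK'\qquad(1\le j\le r).
\end{equation}
Let $\sigma_j$ consist of $\cK_j$, the restriction of $\mu'$ to $\cK_j$, and the restriction of $\lambda'$ to $\partial N_{i-1}[\cK_j]$. Let $\lambda''$ be obtained from $\lambda'$ by filling every piece of $\cM^+\setminus\cK'$. Its domain is $\beta(\cM^+)\setminus\inn(\cK')$. This contains the domain of $\bar\lambda$, as well as $\beta(Q)$ for every $Q\in\cM^+\setminus\cK'$. We call the pair \emph{valid} if
\begin{enumerate}
\item[(i)] $\lambda''$ extends $\bar\lambda$;
\item[(ii)] $\lambda''$ is correct at every vertex of $V(\cM\setminus\cK')$, and gives each of them a set label;
\item[(iii)] $\lambda''$ satisfies every request with an end in $V(\cM)$ and no end in $V(\cK')$;
\item[(iv)] every $\sigma_j$ is a state at level $i-1$ with a stored completion.
\end{enumerate}

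Suppose that the pair is valid. By~\eqref{eq:neighbors}, the completion stored for $\sigma_j$ agrees with $\lambda''$ on its whole domain outside $\inn(\cK_j)$. The sets $\inn(\cK_j)$ are pairwise disjoint, and their union is the part of $\beta(\cM^+)$ on which $\lambda''$ is undefined. So $\lambda''$ and these $r$ completions have a unique common extension to $\beta(N_i[\cK])$.

This extension is a completion of $\sigma$. It extends $\bar\lambda$ by (i). Conditions (a) and (b) are inherited from the completion of $\sigma_j$ for the vertices of $V(\cK_j)$ and for the requests with an end there. For the other vertices and requests they follow from (ii) and (iii). Condition (c) follows from (ii), the choice of $\mu'$, and condition (c) for the states $\sigma_j$. The weight of the extension is the sum of the weights of the $r$ completions. We store for $\sigma$ a lightest completion obtained in this way, or nothing if no pair is valid.

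At level $\ell$ there is a single piece $P$. The completions of the states with $\mu(P)=V(H)$ are good labelings. We take a lightest stored one, over all orders of $V(H)$, and return its vertices with pattern labels. By Lemma~\ref{lem:good}, they form a multicut inducing a copy of $H$. If no such completion of finite weight is stored, we report that there is no solution.

\medskip\noindent\emph{Optimality.} Let $S$ be an optimal solution, and fix an isomorphism $\psi$ from $G[S]$ to $H$. Consider the run in which $\psi$ is order-preserving, so that $\lambda_S$ is good. Call a state $(\cK,\mu,\lambda)$ at level $i$ \emph{true} if $\cK$ is a component of the subgraph of $\Gamma_i$ induced by the pieces that $S$ touches, $\mu(P)=\psi(S\cap V(P))$ for all $P\in\cK$, and $\lambda$ is a restriction of $\lambda_S$. By Lemma~\ref{lem:labelings}, each such component gives a true state. We claim that every true state has a stored completion of weight at most $\wt(S\cap V(\cK))$.

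For a true state, the pieces of $N_i[\cK]\setminus\cK$ are untouched, so $\bar\lambda$ is a restriction of $\lambda_S$ by $(*)$. This proves the claim at level $0$. At level $i\ge1$, let $\mu'(Q)=\psi(S\cap V(Q))$ for $Q\in\cM$, and let $\lambda'$ be the restriction of $\lambda_S$ to $\partial\cM^+$. The algorithm tries this pair, by Lemma~\ref{lem:labelings}. All pieces of $\cM^+\setminus\cK'$ are untouched. By $(*)$, the labeling $\lambda''$ is a restriction of $\lambda_S$, and (i)--(iii) follow. By~\eqref{eq:neighbors}, no touched piece outside $\cK_j$ is adjacent to $\cK_j$, so every $\sigma_j$ is a true state. The induction hypothesis gives (iv) and a completion of weight at most
\[
\sum_{j=1}^r\wt(S\cap V(\cK_j))=\wt(S\cap V(\cK)).
\]
At level $\ell$, the claim says that the returned solution has weight at most $\wt(S)$.

\medskip\noindent\emph{Running time.} There are polynomially many levels. As $\Gamma_i$ has maximum degree at most $\Delta$, it has at most $|\cP_i|(\Delta+1)^{2k}$ connected sets of size at most $k$; we list them by following all walks of length less than $2k$. For each of them there are at most $(k+1)^k$ functions $\mu$, and for each state there are at most $2^k$ functions $\mu'$. Each of $N_i[\cK]$ and $\cM^+$ has at most $k(\Delta+1)+1$ pieces. Hence Lemma~\ref{lem:labelings} is only applied to sets of size $2^{O(k)}\omega^2$, for which it gives $2^{O(k^2)}\omega^{O(k)}$ labelings. Checking one pair takes polynomial time. The $k!$ runs and the increase of $\omega$ during normalization are absorbed in the bound. \qed
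\end{proof}

Since $\theta=2^{O(k)}$, using Theorem~\ref{thm:pattern} in Lemma~\ref{lem:reduction} gives the running time $2^{O(k^2)}n^{O(1)}$ for \textsc{$\cG$-Multicut}. The proof of Theorem~\ref{thm:main} is complete.

\section{Connected multicuts}\label{sec:connected}

A connected multicut may need vertices that belong to no minimal multicut, only in order to connect the others. As in~\cite{MOR13}, we deal with them by precomputing Steiner trees outside the safe set. We represent each tree by a single weighted vertex, so that the bags do not grow.

\begin{proof}[of Theorem~\ref{thm:connected}]
Use Theorem~\ref{thm:main}, with unit weights and the class of all graphs, to find a minimum multicut $W$ of size at most $k$. We may assume that $W$ exists and is nonempty. Construct $Z$, $G_Z$ and $T_Z$ as in the proof of Lemma~\ref{lem:reduction}, giving weight $1$ to the vertices of $Z$. Since $W$ is minimal, $W\subseteq Z$.

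For every component $C$ of $G\setminus Z$ and every $X\subseteq N(C)$ with $1\le|X|\le k$, compute a smallest connected set $U_{C,X}\subseteq C$ with $X\subseteq N(U_{C,X})$. For $|X|=1$ this is a single vertex. Otherwise it is a Steiner tree problem in $G[C\cup X]$ with terminal set $X$, where we drop the edges inside $X$ and force the terminals to be leaves by giving their edges length $n$ and all other edges length $1$. It can be solved in time $3^kn^{O(1)}$~\cite{DW71}.

Let $G^+$ be obtained from $G_Z$ by adding, for each such pair, a vertex $v_{C,X}$ with neighborhood $X$ and weight $|U_{C,X}|$. As $|N(C)|\le\theta$, we add $2^{O(k^2)}n$ vertices. With the new leaf bags $X\cup\{v_{C,X}\}$, all bags still have size at most $\theta+1$. A path through $v_{C,X}$ can be rerouted through $v_C$. Therefore a subset of $Z$ is a multicut in $G^+$ if and only if it is one in $G$; in particular, $W$ is a multicut in $G^+$. We claim that $G$ has a connected multicut of size at most $k$ if and only if $G^+$ has a connected multicut whose size and weight are both at most $k$.

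Let $S$ be a connected multicut in $G$ with $|S|\le k$. Since $Z$ is safe, $S\cap Z$ is a multicut, and so it is nonempty. Each component $U$ of $G[S\setminus Z]$ lies in a component $C$ of $G\setminus Z$, and $X=N(U)\cap S$ is a nonempty subset of $N(C)$. Replace each such $U$ by $v_{C,X}$, whose weight is at most $|U|$. The resulting set is connected in $G^+$, contains the multicut $S\cap Z$, and has size and weight at most $k$.

Conversely, let $S^+$ be a connected multicut in $G^+$ of weight at most $k$. It contains no vertex $v_C$, so $G_Z\setminus(S^+\cap Z)$ is a subgraph of $G^+\setminus S^+$. Thus $S^+\cap Z$ is a multicut in $G$. Replacing each $v_{C,X}\in S^+$ by $U_{C,X}$ gives a connected superset of it with at most $k$ vertices.

It remains to apply Theorem~\ref{thm:pattern} to $G^+$ for every connected graph $H$ with at most $k$ vertices. This takes time $2^{O(k^2)}n^{O(1)}$ in total. \qed
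\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

The number of requests can be dropped from the parameter of \textsc{$\cG$-Multicut} for every decidable hereditary class $\cG$. The exponent $k^2$ in our bound has several sources: the number of patterns $H$, the guessed labels, and the $k$-th powers of the bag size and of the degree $\Delta$, both of which are exponential in $k$. We do not know whether a concrete class such as forests allows the running time $k^{O(k)}n^{O(1)}$ achieved for the unconstrained problem in~\cite{CLLPTX26}. We have also made no attempt to optimize the polynomial factor.

Some assumption on $\cG$ is needed even for one request. Heggernes et al.~\cite{HHMMV15} showed that finding a small separator that induces a $c$-connected graph is W[1]-hard for $c\ge3$, while it is FPT for $c=2$. Theorem~\ref{thm:connected} covers $c=1$ for any number of requests. Theorem~\ref{thm:pattern} allows arbitrary patterns, so the case $c=2$ would follow from a suitable replacement for the Steiner trees of Section~\ref{sec:connected}. We leave this case open.

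\end{document}
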